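\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Monotone Jacobi Parameters and Monotone Tur\'an Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kreimer, Last,
and Simon on the spectral weight of a Jacobi matrix with $a_n\equiv1$
and $b_n\uparrow0$. Two normalizations of the Tur\'an determinant are
monotone in $n$ and enclose the weight between them. This one fact
yields absolute continuity and, with an elementary bound up to the
turning point, the estimates at both edges, in a sharper form than
the original.
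\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A recurring question about orthogonal polynomials on the real line is
how the decay of the Jacobi parameters affects the weight near the
ends of its support. Let $J$ be the bounded Jacobi matrix on
$\ell^2(\{1,2,\dots\})$ with diagonal entries $b_n\in\mathbb R$ and
off-diagonal entries $a_n>0$. Let $\mu$ be its spectral measure for
the vector $\delta_1$. The orthonormal polynomials of $\mu$ satisfy
\begin{equation}\label{1.1}
a_np_n=(x-b_n)p_{n-1}-a_{n-1}p_{n-2}\qquad(n\ge1)
\end{equation}
with $p_{-1}=0$, $p_0=1$, and, by convention, $a_0=1$.

Kreimer--Last--Simon \cite{KLS} answered the question for
\begin{equation}\label{1.2}
a_n\equiv1,\qquad b_n\le b_{n+1}<0,\qquad b_n\to0.
\end{equation}
When the decay is slow, the weight is so small near $x=2$ that the
Szeg\H{o} condition fails. To state their result, put $t_n=x-b_n$, so
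that $t_n\downarrow x$. For $0<x<2$, the turning point $N=N(x)$ is
the number of $n\ge1$ with $t_n\ge2$. Set
\begin{equation}\label{1.3}
\gamma_n=\cosh^{-1}(t_n/2)\quad(1\le n\le N),\qquad
g(x)=\sum_{n=1}^{N}\gamma_n.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{KLS}}]\label{T1.1}
Assume \eqref{1.2}. On $(-2,2)$, $\mu$ is purely absolutely
continuous, with a continuous, strictly positive weight $w=e^{-2Q}$.
There are $C_1,C_2>0$ with
\begin{equation}\label{1.4}
C_1(x+2)\le w(x)\le C_2(x+2)^{-1}\qquad(-2<x\le0).
\end{equation}
For $x\in(0,2)$ with $N(x)\ge1$, in particular for $x$ near $2$,
\begin{equation}\label{1.5}
|Q(x)-g(x)|\le h(x),\qquad
e^{h(x)}=\frac{CN\,(2-x)^{1/2}}{b_{N+2}-b_{N+1}},
\end{equation}
where $C$ depends at most on $\sup|b_n|$.
\end{theorem}

Here and below, an error bound with a vanishing denominator is read
as $+\infty$.

The proof in \cite{KLS} imports two theorems. One gives a continuous,
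positive weight for parameters of bounded variation \cite{MN,DN}. The
other is the discrete form of Carmona's formula \cite{Carm}. Past the
turning point, that proof diagonalizes the transfer matrices as in
Kooman \cite{Koo}, or uses Pr\"ufer-type variables, and then estimates
an infinite product. The edge $-2$ takes a second pass through this
analysis. Lukic \cite{Luk} extended the result at $x=2$ to eventually
monotone $a_n$ and $b_n$, adapting the estimates of \cite{KLS} on both
sides of the turning point.

We need neither imported theorem, and no transfer matrices or product
estimates. Our tool is the Tur\'an determinant
$S_n=p_{n-1}^2-p_np_{n-2}$. As soon as $|t_n|<2$,
\begin{equation}\label{1.6}
\frac{2-t_n}{S_n}\ \text{ increases}\qquad\text{and}\qquad
\frac{2+t_n}{S_n}\ \text{ decreases}
\end{equation}
with $n$. (Monotonicity is always meant in the weak sense.) Up to
factors independent of $n$, these two sequences converge to $w(x)$,
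one from below and one from above. So a single value of $S_n$ bounds
$w$ on both sides. We take $n$ fixed at the edge $-2$, and $n=N+2$ at
the edge $2$.

Several ingredients have a history. Property \eqref{1.6} is a discrete
version of Sonin's classical argument \cite[\S7.31]{Sz}: if
$-u''=k^2u$ with $k>0$ increasing, then $(u')^2+k^2u^2$ increases and
$u^2+(u')^2/k^2$ decreases. Recovering $w$ from Tur\'an determinants
goes back to M\'at\'e--Nevai \cite{MN} and Dombrowski--Nevai
\cite{DN}. For $b_n\equiv0$ and increasing $a_n$, an upper bound on
$w$ is in \cite{DN}, and Berg--Szwarc \cite{BS} derive it from
monotonicity of such a determinant. Krasikov \cite{Kra} compares
consecutive determinants for monotone $a_n,b_n$ to prove their
positivity. Lemma~\ref{L2.4} and its use to approximate $\mu$ are
standard; see \cite{GC} and \cite[\S2]{AG}. Lemma~\ref{L2.2} is due to
\cite{KLS}, and our induction condenses their three lemmas for it.
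Our contribution is the two-sided enclosure of
Proposition~\ref{P2.5} and its use at the edges. Everything needed is
proved below, apart from the Stieltjes inversion formula and the
Weierstrass approximation theorem.

Section~\ref{s2} contains the whole proof of Theorem~\ref{T1.1}.
Section~\ref{s3}, which is not needed for it, applies the same
argument to the companion theorem of \cite{KLS} on monotone $a_n$.

\section{Monotone $b_n$}\label{s2}

We assume \eqref{1.2} throughout this section and establish the
following sharper statement.

\begin{theorem}\label{T2.1}
On $(-2,2)$, $\mu$ is purely absolutely continuous, with a continuous,
strictly positive weight $w=e^{-2Q}$. There are $c_1,c_2>0$ with
\begin{equation}\label{2.1}
c_1(x+2)^{1/2}\le w(x)\le c_2(x+2)^{-1/2}\qquad(-2<x\le0).
\end{equation}
For every $x\in(0,2)$,
\begin{equation}\label{2.2}
|Q(x)-g(x)|\le\log\bigl(8(N+1)B^{1/2}\bigr),\qquad
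B=\frac{(2-x)^{1/2}}{b_{N+2}-b_{N+1}}.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem~\ref{T1.1}. Since $0<x+2\le2$, \eqref{2.1}
implies \eqref{1.4}. Next, $b_{N+2}-b_{N+1}<-b_{N+1}<2-x<2$, so
$B>2^{-1/2}$. For $N\ge1$ we therefore have
$8(N+1)B^{1/2}\le16\cdot2^{1/4}NB\le20NB$. Thus \eqref{1.5} holds with
the absolute constant $C=20$.
\end{remark}

The recursion now reads
\begin{equation}\label{2.3}
p_n=t_np_{n-1}-p_{n-2}.
\end{equation}
We first follow it up to the turning point.

\begin{lemma}\label{L2.2}
For $0<x<2$, we have $0\le p_{N-1}\le p_N$ and
$e^{g}\le p_N\le(N+1)e^{g}$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise let $\lambda_n=e^{\gamma_n}$, so
that $t_n=\lambda_n+\lambda_n^{-1}$ and
$\lambda_1\ge\dots\ge\lambda_N\ge1$. We claim that for $1\le n\le N$,
\begin{equation}\label{2.4}
p_n-\lambda_np_{n-1}\ge0,\qquad
p_n-\lambda_n^{-1}p_{n-1}\le\lambda_1\cdots\lambda_n.
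\end{equation}
This holds for $n=1$ because $p_1=\lambda_1+\lambda_1^{-1}$. If it
holds for all indices below $n$, then $p_{n-2}\ge0$, and \eqref{2.3}
gives
\begin{align*}
p_n-\lambda_np_{n-1}&=\lambda_n^{-1}(p_{n-1}-\lambda_np_{n-2})
\ge\lambda_n^{-1}(p_{n-1}-\lambda_{n-1}p_{n-2}),\\
p_n-\lambda_n^{-1}p_{n-1}&=\lambda_n(p_{n-1}-\lambda_n^{-1}p_{n-2})
\le\lambda_n(p_{n-1}-\lambda_{n-1}^{-1}p_{n-2}).
\end{align*}
This proves the claim. Hence $\lambda_np_{n-1}\le p_n\le p_{n-1}+e^g$
for $1\le n\le N$, and the lemma follows from $p_0=1$.
\end{proof}

Past the turning point we use the quadratic form
\begin{equation}\label{2.5}
q_t(u,v)=u^2-tuv+v^2=\frac{2-t}4(u+v)^2+\frac{2+t}4(u-v)^2.
\end{equation}
By \eqref{2.3}, $S_n=p_{n-1}^2-p_np_{n-2}$ can be written in two ways:
\begin{equation}\label{2.6}
S_n=q_{t_n}(p_n,p_{n-1})=q_{t_n}(p_{n-1},p_{n-2}).
\end{equation}
Two consecutive $p_j$ never vanish together, so $S_n>0$ when
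$|t_n|<2$.

\begin{lemma}\label{L2.3}
Let $x\in(-2,2)$ and $t_m<2$. For $n\ge m$, $(2-t_n)/S_n$ increases
and $(2+t_n)/S_n$ decreases.
\end{lemma}

\begin{proof}
By \eqref{2.6}, $S_n$ and $S_{n+1}$ are the values of
$q_t(p_n,p_{n-1})$ at $t=t_n$ and at $t=t_{n+1}$, where
$-2<t_{n+1}\le t_n<2$. By \eqref{2.5}, $q_t/(2-t)$ is increasing and
$q_t/(2+t)$ is decreasing in $t\in(-2,2)$.
\end{proof}

To relate $S_n$ to $\mu$, let $J_n$ be the Jacobi matrix obtained from
$J$ by replacing $b_j$ with $b_n$ for all $j>n$. Let $\mu_n$ be its
spectral measure.

\begin{lemma}\label{L2.4}
On the interval $I_n=\{x:|t_n|<2\}$, we have $d\mu_n=w_n\,dx$, where
\begin{equation}\label{2.7}
w_n=\frac{(4-t_n^2)^{1/2}}{2\pi S_n}.
\end{equation}
\end{lemma}

\begin{proof}
For $\Ima z>0$, define $\zeta$ by $\zeta+\zeta^{-1}=z-b_n$ and
$|\zeta|<1$. Put $u_j=\zeta^{j-n}$ for $j\ge n$, and determine
$u_{n-1},\dots,u_0$ from
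\begin{equation}\label{2.8}
u_{j+1}+u_{j-1}=(z-b_j)u_j\qquad(1\le j\le n).
\end{equation}
Then $u=(u_j)_{j\ge1}$ is a nonzero vector in $\ell^2$ with
$(z-J_n)u=u_0\delta_1$. So $u_0\ne0$ and
\[
F(z):=\int\frac{d\mu_n(y)}{z-y}=\frac{u_1}{u_0}.
\]

The function $\zeta$ extends continuously to $x\in I_n$, with value
$e^{-i\kappa}$, where $t_n=2\cos\kappa$ and $0<\kappa<\pi$. The $u_j$
extend too, being polynomials in $z$ and $\zeta$. At $z=x$, the
sequences $p_{j-1}$ and $\bar u_j$ also solve \eqref{2.8}. Hence the
Wronskians $u_jp_j-u_{j+1}p_{j-1}$ and $\Ima(u_{j+1}\bar u_j)$ take
the same values at $j=0$ as at $j=n$:
\begin{equation}\label{2.9}
u_0=p_n-e^{-i\kappa}p_{n-1},\qquad\Ima(u_1\bar u_0)=-\sin\kappa.
\end{equation}
In particular, $|u_0|^2=S_n>0$. So $F$ extends continuously to $I_n$.
By Stieltjes inversion, $\mu_n$ is absolutely continuous there, with
density $-\pi^{-1}\Ima F(x)=\sin\kappa/(\pi S_n)=w_n$.
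\end{proof}

The last two lemmas combine to give the main estimate.

\begin{proposition}\label{P2.5}
On $(-2,2)$, $d\mu=w\,dx$ with $w$ continuous and strictly positive.
If $x\in(-2,2)$ and $t_m<2$, then
\begin{equation}\label{2.10}
\frac{2-t_m}{2\pi S_m}\Bigl(\frac{2+x}{2-x}\Bigr)^{1/2}\le w(x)\le
\frac{2+t_m}{2\pi S_m}\Bigl(\frac{2-x}{2+x}\Bigr)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Call the left and right sides $w_m^-$ and $w_m^+$. Let
$K\subset(-2,2)$ be compact, and take any $m$ with $t_m<2$ on $K$. For
$n\ge m$, the functions $w_n^\pm$ are continuous and positive on $K$.
By Lemma~\ref{L2.3}, $w_n^-$ increases and $w_n^+$ decreases with $n$.
Moreover,
\[
w_n=(w_n^-w_n^+)^{1/2},\qquad
1\le\frac{w_n^+}{w_n^-}=\frac{(2+t_n)(2-x)}{(2-t_n)(2+x)}\to1
\]
uniformly on $K$. So the intervals $[w_n^-,w_n^+]$ are nested, contain
$w_n$, and have lengths tending uniformly to $0$. Hence $w_n$
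converges uniformly on $K$ to a continuous function $w$ with
$0<w_m^-\le w\le w_m^+$.

Since $\|J_n-J\|=|b_n|\to0$, the measures $\mu_n$ have uniformly
bounded supports and their moments converge to those of $\mu$. Thus
$\mu_n\to\mu$ weakly. For continuous $f$ supported in $K$,
Lemma~\ref{L2.4} now gives
\[
\int f\,d\mu=\lim_{n\to\infty}\int fw_n\,dx=\int fw\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
The first assertion is part of Proposition~\ref{P2.5}.

For \eqref{2.1}, fix $m$ with $-1<b_m<0$. Then $|t_m|<2$ on the closed
interval $[-2,0]$, so the functions $(2\pm t_m)/S_m$ are continuous
and positive there. Now \eqref{2.10} gives \eqref{2.1}.

For \eqref{2.2}, let $0<x<2$ and $t=t_{N+2}$. Since $0<t_{N+1}<2$, we
have $2-t>b_{N+2}-b_{N+1}$. Also, \eqref{2.3} and
$0\le p_{N-1}\le p_N$ give $|p_{N+1}|\le2p_N$. We apply the bounds
\begin{equation}\label{2.11}
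\tfrac14(4-t^2)v^2\le q_t(u,v)\le(|u|+|v|)^2,
\end{equation}
the first of which comes from completing the square, to
$S_{N+2}=q_t(p_{N+1},p_N)$. This yields
\[
\tfrac14(4-t^2)p_N^2\le S_{N+2}\le9p_N^2.
\]
Insert this in \eqref{2.10} with $m=N+2$, and use $2+x\ge1$ and
$(2-x)^{1/2}/(2-t)\le B$, to get
\[
\frac1{18\pi B}\le w(x)\,p_N^2\le\frac{2B}{\pi}.
\]
By Lemma~\ref{L2.2} and $18\pi<64$,
\[
\frac1{64(N+1)^2B}\le e^{-2(Q-g)}\le B,
\]
which implies \eqref{2.2}.
\end{proof}

\begin{remark}
For $b_n=-cn^{-\beta}$ with $c,\beta>0$, both $N$ and $B$ are bounded
by powers of $(2-x)^{-1}$. So $Q=g+O(|\log(2-x)|)$ as $x\uparrow2$.
The expansion of the explicit sum $g$ in this case is carried out in
\cite{KLS}.
\end{remark}

\section{Monotone $a_n$}\label{s3}

We now suppose that
\begin{equation}\label{3.1}
b_n\equiv0,\qquad a_n\le a_{n+1}\quad(n\ge1),\qquad a_n\to1.
\end{equation}
Then $\mu$ is even. Put $t_n=x/a_n$ and, for $0\le x<2$, define $N$,
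$\gamma_n$, and $g$ from these $t_n$ as in \eqref{1.3}.

\begin{theorem}\label{T3.1}
Assume \eqref{3.1}. On $(-2,2)$, $\mu$ is purely absolutely
continuous, with a continuous, strictly positive weight $w=e^{-2Q}$.
For $0\le x<2$,
\begin{equation}\label{3.2}
|Q(x)-g(x)|\le\log\bigl(3a_1^{-3/2}(N+1)B^{1/2}\bigr),\qquad
B=\frac{(4-x^2)^{1/2}}{a_{N+2}-a_{N+1}}.
\end{equation}
\end{theorem}

\begin{remark}
Since $B^{1/2}\le\sqrt2\,(a_{N+2}-a_{N+1})^{-1}$, this gives, for
$N\ge1$, the error $e^h=CN(a_{N+2}-a_{N+1})^{-1}$ of
\cite[Theorem~3.1]{KLS}.
\end{remark}

\begin{proof}
We go through the steps of Section~\ref{s2}. In \eqref{2.3}, $p_{n-2}$
acquires the factor $a_{n-1}/a_n$. The induction in Lemma~\ref{L2.2}
then requires, for $2\le n\le N$,
\[
\frac{a_{n-1}}{a_n}\lambda_n\le\lambda_{n-1},\qquad
\frac{a_{n-1}}{a_n}\lambda_n^{-1}\ge\lambda_{n-1}^{-1}.
\]
The first is clear. The second holds because
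$2a_n\lambda_n=x+(x^2-4a_n^2)^{1/2}$ decreases. So Lemma~\ref{L2.2}
remains true.

Now set $S_n=a_n^2q_{t_n}(p_n,p_{n-1})$. By \eqref{1.1},
$a_np_{n-1}-\frac x2p_n=-(a_{n+1}p_{n+1}-\frac x2p_n)$. Hence $S_n$
and $S_{n+1}$ are the values of
\begin{equation}\label{3.3}
(a_np_{n-1}-\tfrac x2p_n)^2+\tfrac14(4a^2-x^2)p_n^2
\end{equation}
at $a=a_n$ and at $a=a_{n+1}$. It follows that, once $2a_n>|x|$,
\[
w_n^-=\frac{4a_n^2-x^2}{2\pi S_n(4-x^2)^{1/2}}\ \text{ increases},
\qquad
w_n^+=\frac{(4-x^2)^{1/2}}{2\pi S_n}\ \text{ decreases}.
\]
The ratio $w_n^+/w_n^-$ is at least $1$ and tends to $1$ uniformly on
compact subsets of $(-2,2)$.

Form $J_n$ by replacing $a_j$ with $a_n$ for $j>n$, so that
$\|J_n-J\|\to0$. In Lemma~\ref{L2.4}, take $\zeta+\zeta^{-1}=z/a_n$
and replace \eqref{2.8} by $a_ju_{j+1}+a_{j-1}u_{j-1}=zu_j$. The
Wronskians acquire the factor $a_j$. As $a_0=1$, both right sides in
\eqref{2.9} are multiplied by $a_n$. So $\mu_n$ has density
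$a_n\sin\kappa/(\pi S_n)=(w_n^-w_n^+)^{1/2}$ on $(-2a_n,2a_n)$. The
proof of Proposition~\ref{P2.5} now gives the first assertion, and
also $w_m^-\le w\le w_m^+$ whenever $2a_m>|x|$.

Finally, let $0\le x<2$ and $d=a_{N+2}-a_{N+1}$. As before,
$|p_{N+1}|\le2p_N$. By \eqref{3.3},
$S_{N+2}=q_{t_{N+2}}(a_{N+2}p_{N+1},a_{N+1}p_N)$. Since $x<2a_{N+1}$
and $a_{N+2}\le1$,
\[
4-t_{N+2}^2\ge4a_{N+2}^2-x^2\ge8a_1d.
\]
So \eqref{2.11} gives $2a_1^3d\,p_N^2\le S_{N+2}\le9p_N^2$. Taking
$m=N+2$, we find
\[
\frac{a_1}{9B}\le w(x)\,p_N^2\le\frac{B}{a_1^3},
\]
and Lemma~\ref{L2.2} yields \eqref{3.2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A.~I.~Aptekarev and J.~S.~Geronimo, \emph{Measures for
orthogonal polynomials with unbounded recurrence coefficients},
J. Approx. Theory \textbf{207} (2016), 339--347.

\bibitem{BS} C.~Berg and R.~Szwarc, \emph{Bounds on Tur\'an
determinants}, arXiv:0712.1460.

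\bibitem{Carm} R.~Carmona, \emph{One-dimensional Schr\"odinger
operators with random or deterministic potentials: New spectral
types}, J. Funct. Anal. \textbf{51} (1983), 229--258.

\bibitem{DN} J.~Dombrowski and P.~Nevai, \emph{Orthogonal polynomials,
measures and recurrence relations}, SIAM J. Math. Anal. \textbf{17}
(1986), 752--759.

\bibitem{GC} J.~S.~Geronimo and K.~M.~Case, \emph{Scattering theory
and polynomials orthogonal on the real line}, Trans. Amer. Math. Soc.
\textbf{258} (1980), 467--494.

\bibitem{Koo} R.~J.~Kooman, \emph{Asymptotic behaviour of solutions of
linear recurrences and sequences of M\"obius-transformations},
J. Approx. Theory \textbf{93} (1998), 1--58.

\bibitem{Kra} I.~Krasikov, \emph{Tur\'an inequalities for three term
recurrences with monotonic coefficients}, arXiv:1101.3204.

\bibitem{KLS} Y.~Kreimer, Y.~Last, and B.~Simon, \emph{Monotone Jacobi
parameters and non-Szeg\H{o} weights}, J. Approx. Theory \textbf{157}
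(2009), 144--171. Theorem numbers refer to arXiv:0711.2701.

\bibitem{Luk} M.~Lukic, \emph{Spectral edge behavior for eventually
monotone Jacobi and Verblunsky coefficients}, arXiv:1705.09461.

\bibitem{MN} A.~M\'at\'e and P.~Nevai, \emph{Orthogonal polynomials
and absolutely continuous measures}, in Approximation Theory IV,
Academic Press, New York, 1983, pp.~611--617.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}
\end{document}
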